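\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\begin{document}
\title{\bf A Sharp Stability Criterion for the Einstein Static Universe in
General $f(R,T)$ Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines when the Einstein static universe is stable in
$f(R,T)$ gravity, for a general function of the scalar curvature $R$ and
the stress-energy trace $T$, and for a general barotropic fluid. For every
non-degenerate closed solution, linear stability against all scalar, vector
and tensor perturbations is equivalent to explicit inequalities among three
constants. These force the squared effective sound speed to exceed $1/3$,
and this bound is sharp. The closed models $R+f_2(T)$, for which stable
regions have been reported, always have a growing mode. In contrast, we
construct open sets of models with $f_{RT}\neq0$ that are stable against
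all modes at once, with $f_R>0$ and subluminal sound speed. This is done
for the standard field equations and for both variational fluid
formulations. For an explicit polynomial family, we also prove nonlinear
stability for all time within the class of homogeneous and isotropic
solutions.
\end{abstract}

\section{Introduction}

Theories that couple matter directly to curvature are among the most
studied extensions of general relativity (GR). Harko et al. (2011) let the
gravitational Lagrangian depend on the scalar curvature $R$ and on the
trace $T$ of the energy-momentum tensor (EMT). Most applications use the
minimally coupled form $f_1(R)+f_2(T)$, in which the second term can be
absorbed into the matter sector (Fisher and Carlson 2019). The field
equations for a perfect fluid also depend on how the fluid is varied: the
Brown and Schutz actions give equations different from the standard ones
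(Batic et al. 2026 and references therein).

The emergent universe scenario replaces the big-bang singularity by an
initial Einstein universe (EU) (Ellis and Maartens 2004). Such a state can
last only if no perturbation grows. In GR, the inhomogeneous scalar modes
oscillate when $c_s^2>1/5$ (Harrison 1967; Barrow et al. 2003), but the
homogeneous mode of Eddington (1930) then grows. Goswami et al. (2008)
found the analogous inhomogeneous threshold for power-law $f(R)$ models.
Seahra and B\"ohmer (2009) showed that no $f(R)$ model stabilizes both
kinds of modes, and B\"ohmer et al. (2013) reached the same conclusion for
the closed EU in hybrid metric-Palatini gravity.

Stable examples are known when further fields are added. Barrow and Tsagas
(2009) used a ghost field, while Huang et al. (2018, 2022, 2023) found
regions stable against homogeneous and inhomogeneous scalar modes in
particular scalar field theories. The work closest to ours is that of
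B\"ohmer et al. (2015) on a scalar field coupled algebraically to a fluid.
They derived the perturbation matrix but left its general stability problem
unsolved. For one model, they observed graphically a small region in which
all modes are stable, provided that the equation of state (EoS) parameter
is large enough. These analyses of stable states are mainly linear. Graham
et al. (2014) suggested that KAM theory might establish nonlinear stability
of oscillating universes, without carrying out the analysis.

In $f(R,T)$ gravity, Shabani and Ziaie (2017) obtained the homogeneous
perturbation equation and found models $R+f_2(T)$ that are stable against
this mode. Sharif and Waseem (2020) considered inhomogeneous perturbations
of three models of the same form. They plotted stability regions for two
wave numbers and concluded that stable closed and open solutions exist.
Neither work decides whether a model can be stable against all modes, and
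neither analyzes the stability of a model with $f_{RT}\neq0$.

Here we answer this question by a necessary and sufficient criterion, which
also solves the closed case of the general problem of B\"ohmer et al.
(2015). Section \textbf{2} gives the field equations and their static
solutions. Section \textbf{3} reduces the linear perturbations to a system
with three essential constants. Section \textbf{4} derives the criterion,
applies it to minimal and non-minimal couplings, and proves the nonlinear
result. The final section summarizes the results and their limits.

\section{Einstein Static Universe in General $f(R,T)$ Gravity}

We use the signature $(-,+,+,+)$ and absorb $8\pi G$ into the matter
variables. The conventions of Sharif and Waseem (2020) correspond to
$f(R,T)\to-f(-R,-T)$. The action and the EMT are
\begin{equation}\label{action}
\mathcal{A}=\int\Big(\frac{f(R,T)}{2}+\mathcal{L}_m\Big)\sqrt{-g}\,d^4x,
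\qquad T_{ab}=(\rho+p)u_au_b+pg_{ab},
\end{equation}
with smooth functions $f$ and $p=p(\rho)$. We write
\[
F=f_R,\qquad h=\rho+p,\qquad \omega=\frac{dp}{d\rho},\qquad
\sigma=\frac{dT}{d\rho}=3\omega-1 .
\]
The three versions of the field equations (Eqs.(2.3)--(2.5) of Batic et al.
2026) all have the form
\begin{equation}\label{fe}
FG_{ab}+(g_{ab}\Box-\nabla_a\nabla_b)F=Wu_au_b+Pg_{ab},
\end{equation}
where
\begin{equation}\label{WP}
W=h+Xf_T,\qquad P=p+Yf_T+\tfrac12(f-RF).
\end{equation}
The functions $X(\rho)$ and $Y(\rho)$ are as follows.
\begin{itemize}
\item Standard equations of Harko et al. (2011), used by Sharif and Waseem
(2020): $X=h$, $Y=0$.
\item Schutz formulation, for $\omega>0$: $X=\sigma h/(2\omega)$, $Y=0$.
\item Brown formulation: $X=Y=-\sigma h/2$.
\end{itemize}
We treat them together. The first two coincide for a stiff fluid, $p=\rho$.

Taking the curvature radius of the EU as the unit of length, its line
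element is $ds^2=-dt^2+\bar g_{ij}dx^idx^j$. Here $\bar g_{ij}$ is the
metric of the unit sphere ($\mathcal K=1$) or of hyperbolic space
($\mathcal K=-1$). Since $G_{ab}=2\mathcal Ku_au_b-\mathcal Kg_{ab}$,
Eq.(\ref{fe}) becomes
\begin{equation}\label{bg}
R_0=6\mathcal K,\qquad W_0=2\mathcal KF_0,\qquad P_0=-\mathcal KF_0 .
\end{equation}
We assume $F_0\neq0$ throughout.

Near this solution, we pass to the usual Einstein frame by setting
\[
\psi=\ln(F/F_0),\qquad \hat g_{ab}=e^{\psi}g_{ab},\qquad
\hat u_a=e^{\psi/2}u_a ,
\]
and define three functions of $(R,\rho)$,
\begin{equation}\label{defs}
\mu=\frac{F_0(W-P)}{F^2},\qquad \Pi=\frac{F_0P}{F^2},\qquad
3U=e^{-\psi}R-\mu+3\Pi .
\end{equation}
The conformal transformation of the Einstein tensor turns Eq.(\ref{fe})
into
\begin{equation}\label{ef}
\hat G_{ab}=(\mu+\Pi)\hat u_a\hat u_b+\Pi\hat g_{ab}
+\tfrac32\Big(\partial_a\psi\,\partial_b\psi
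-\tfrac12\hat g_{ab}(\hat\nabla\psi)^2\Big).
\end{equation}
The scalar curvature of $g$ is
$e^\psi[\hat R+3\hat\Box\psi-\frac32(\hat\nabla\psi)^2]$, which equals
$e^\psi(\mu-3\Pi+3\hat\Box\psi)$ by the trace of Eq.(\ref{ef}). It agrees
with $R$ precisely when
\begin{equation}\label{kg}
\hat\Box\psi=U .
\end{equation}
Hence Eqs.(\ref{ef}) and (\ref{kg}), with $R$ and $\rho$ regarded as
independent scalars, are equivalent to Eq.(\ref{fe}). On the EU, we have
$\mu_0=3\mathcal K$, $\Pi_0=-\mathcal K$ and $\psi_0=U_0=0$.

\section{Homogeneous and Inhomogeneous Perturbations}

All background scalars are constant, so their perturbations are gauge
invariant. In this section, coefficients are evaluated on the EU. With a
prime denoting $d/d\rho$, let
\begin{align*}
A&=\omega+\tfrac12\sigma f_T+Y'f_T+\sigma Yf_{TT},\\
B&=1+\omega+X'f_T+\sigma Xf_{TT}-A .
\end{align*}
Equation (\ref{WP}) gives $\delta W=(A+B)\delta\rho+Xf_{RT}\delta R$ and
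$\delta P=A\delta\rho+Yf_{RT}\delta R-3\mathcal KF\psi$. Using
Eqs.(\ref{bg}) and (\ref{defs}), we find
\begin{align}
F\psi&=\sigma f_{RT}\,\delta\rho+f_{RR}\,\delta R,\label{l1}\\
F(\delta\mu+3\mathcal K\psi)&=B\,\delta\rho+(X-Y)f_{RT}\,\delta R,\label{l2}\\
F(\delta\Pi+\mathcal K\psi)&=A\,\delta\rho+Yf_{RT}\,\delta R,\label{l3}\\
3\,\delta U&=\delta R-6\mathcal K\psi-\delta\mu+3\,\delta\Pi .\label{l4}
\end{align}
We call the EU \emph{non-degenerate} if
\begin{equation}\label{J}
J=Bf_{RR}-\sigma(X-Y)f_{RT}^2\neq0 ,
\end{equation}
so that $(\mu,\psi)$ can replace $(R,\rho)$ as local variables. The models
$R+f_2(T)$ have $J=0$ and are treated separately in Case I below. For
$J\neq0$, Eqs.(\ref{l1}) and (\ref{l2}) yield
\begin{align}
\delta\rho&=\frac FJ\big[f_{RR}(\delta\mu+3\mathcal K\psi)
-(X-Y)f_{RT}\psi\big],\nonumber\\
\delta R&=\frac FJ\big[B\psi-\sigma f_{RT}(\delta\mu+3\mathcal K\psi)\big].
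\label{inv}
\end{align}
Equations (\ref{l3}) and (\ref{l4}) then read
$\delta\Pi=c\,\delta\mu+\alpha\psi$ and $\delta U=\zeta\,\delta\mu+m\psi$,
where
\begin{align}
c&=\frac{Af_{RR}-\sigma Yf_{RT}^2}{J},\nonumber\\
\alpha&=\mathcal K(3c-1)+\frac{[YB-(X-Y)A]f_{RT}}{J},\nonumber\\
3\zeta&=3c-1-\frac{\sigma Ff_{RT}}{J},\nonumber\\
3m&=3\alpha-6\mathcal K+\frac{F(B-3\mathcal K\sigma f_{RT})}{J}.\label{par}
\end{align}
Here $c$ is the squared effective sound speed and $m$ is the squared mass
of $\psi$. The product $\gamma=\alpha\zeta$ measures the mixing of the two
fields.

The gradient term in Eq.(\ref{ef}) is of second order. The linearized
equations are therefore those of GR with a perfect fluid (Kodama and Sasaki
1984), together with Eq.(\ref{kg}). In particular, vector and tensor modes
behave as in GR (Barrow et al. 2003). Vector modes are constant in time.
Tensor modes obey $\ddot H_{ij}+(2\mathcal K-\Delta)H_{ij}=0$, where
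$\Delta=D^iD_i$ is the Laplacian of $\bar g$. Their squared frequencies are
$l(l+2)$, $l\geq2$, on the sphere and are at least $1$ on hyperbolic space.
Thus only scalar modes can grow.

In the longitudinal gauge,
\[
d\hat s^2=-(1+2\vartheta)dt^2+(1-2\varphi)\bar g_{ij}dx^idx^j .
\]
We expand in harmonics satisfying $\Delta\Omega=-k^2\Omega$ and put
$q=k^2-3\mathcal K$. For $\mathcal K=1$, we have $k^2=l(l+2)$, so that
$q=-3,0,5,12,\dots$ for $l=0,1,2,3,\dots$. For $\mathcal K=-1$, we have
$k^2\geq1$. The trace-free spatial equation gives $\vartheta=\varphi$,
except for $l=0,1$ on the sphere, where it is empty. For $l=0$, this
equality is reached by reparametrizing time. For $l=1$, we have
$D_iD_j\Omega=-\bar g_{ij}\Omega$, and the vector field
\begin{equation}\label{xi}
\xi=\dot L(t)\,\Omega\,\partial_t+L(t)\,D^i\Omega\,\partial_i
\end{equation}
preserves the gauge while shifting $(\vartheta,\varphi)$ by
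$(\ddot L,L)\Omega$. We can therefore set $\vartheta=\varphi$ in every case.
The momentum constraint fixes the velocity,
$\delta\hat u_i=-\mathcal KD_i\dot\varphi$, and the remaining equations are
\begin{equation}\label{sc}
\delta\mu=-2q\varphi,\qquad \delta\Pi=2(\ddot\varphi-\mathcal K\varphi),
\qquad \ddot\psi+k^2\psi+\delta U=0 .
\end{equation}
For $q\neq0$, these are equivalent to
\begin{equation}\label{sys}
\frac{d^2}{dt^2}\begin{pmatrix}\delta\mu\\ \psi\end{pmatrix}
=-M\begin{pmatrix}\delta\mu\\ \psi\end{pmatrix},\qquad
M=\begin{pmatrix}cq-\mathcal K&\alpha q\\ \zeta&k^2+m\end{pmatrix}.
\end{equation}
Solutions proportional to $e^{i\varpi t}$ thus satisfy
\begin{equation}\label{disp}
(\varpi^2+\mathcal K-cq)(\varpi^2-k^2-m)=\gamma q .
\end{equation}
At short wavelengths, the two squared propagation speeds are $c$ and $1$.

The mode $l=1$ needs separate attention, since it is sometimes discarded
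altogether and sometimes counted as unstable (Noh et al. 2020). For this
mode, Eq.(\ref{sc}) gives
\begin{equation}\label{dip}
\delta\mu=0,\qquad \ddot\psi+(3+m)\psi=0,\qquad
\ddot\varphi-\varphi=\tfrac12\alpha\psi .
\end{equation}
The solutions $\varphi\propto e^{\pm t}$, $\psi=0$ are generated by
Eq.(\ref{xi}) with $L=e^{\pm t}$, so they are pure gauge. The mode $\psi$
is physical. For $m>-3$, it oscillates, with $\varphi=-\alpha\psi/(8+2m)$
up to gauge.

\section{Stability Analysis}

We call the EU \emph{stable} if every harmonic of every linear perturbation
remains bounded for all time, up to gauge. Until Case IV, we take
$\mathcal K=1$. We first derive the criterion for $J\neq0$, writing $M_l$
for the matrix in Eq.(\ref{sys}) and $D_l$ for its determinant.

All solutions of Eq.(\ref{sys}) are bounded exactly when $M_l$ is
diagonalizable with positive eigenvalues. If $\gamma=0$, one eigenvalue is
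$cq-1$, which cannot be positive at both $q=-3$ and $q=5$. Stability
therefore requires $\gamma\neq0$. Then $M_l$ is not a multiple of the
identity, so its eigenvalues must be positive and distinct. For $l=0$, this
means that the trace, determinant and discriminant are positive,
\begin{equation}\label{c0}
m>1+3c,\qquad D_0=3\gamma-(1+3c)m>0,\qquad (m+1+3c)^2>12\gamma .
\end{equation}
For $l=2$, it requires
\begin{equation}\label{c2}
D_2=(5c-1)(m+8)-5\gamma>0 .
\end{equation}
The two determinants obey the identity
\begin{equation}\label{id}
5D_0+3D_2=8(15c-3-m).
\end{equation}
Consequently $1+3c<m<15c-3$, which gives $c>1/3$, $m>2$ and $\gamma>0$.

Conversely, assume (\ref{c0}) and (\ref{c2}). The modes $l=0$ and $l=1$ are
then bounded. For $l\geq2$, the trace of $M_l$ is positive, and so is its
discriminant $(cq-1-k^2-m)^2+4\gamma q$. Moreover,
\begin{equation}\label{mono}
\frac{D_l}{q}=\Big(c-\frac1q\Big)(q+3+m)-\gamma .
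\end{equation}
Both factors of the product are positive and increasing for $q\geq5$. Hence
$D_2>0$ implies $D_l>0$ for every $l\geq2$. This proves our main result.

\medskip\noindent
\emph{A non-degenerate closed EU is stable against all scalar, vector and
tensor perturbations if and only if $m>1+3c$ and}
\begin{equation}\label{crit}
\frac{(1+3c)m}{3}<\gamma<
\min\Big\{\frac{(m+1+3c)^2}{12},\ \frac{(5c-1)(m+8)}{5}\Big\}.
\end{equation}
\emph{A value of $\gamma$ meeting these requirements exists if and only if}
\begin{equation}\label{wedge}
c>\tfrac13,\qquad 1+3c<m<15c-3 .
\end{equation}
\medskip

For the sufficiency of (\ref{wedge}), note that the two upper bounds in
(\ref{crit}) exceed the lower bound by $(m-1-3c)^2/12$ and $8(15c-3-m)/15$,
respectively. We denote the open set of stable triples $(c,m,\gamma)$ by
$\mathcal S$. The mechanism is visible in the formula
$D_l=(k^2+m)(q\,c_k-1)$, where $c_k=c-\gamma/(k^2+m)$. The field $\psi$
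softens the fluid by a scale-dependent amount. This allows $c_k<-1/3$ at
$l=0$ and $c_k>1/5$ at $l=2$, two conditions which are incompatible in GR.

The bound is uniform over the modes. Since $\zeta/\alpha=\gamma/\alpha^2>0$,
Eq.(\ref{sys}) conserves, for $l\geq2$, the quantity
\[
E_l=\frac{\zeta}{\alpha}\Big[\frac{\delta\dot\mu^2}{q}
+\Big(c-\frac1q\Big)\delta\mu^2\Big]+\dot\psi^2+(k^2+m)\psi^2
+2\zeta\,\delta\mu\,\psi .
\]
The last term is at most $\theta_l$ times the sum of the others in absolute
value, where $\theta_l^2=\gamma/[(c-1/q)(k^2+m)]$. By Eq.(\ref{mono}),
$\theta_l\leq\theta_2<1$. We sum the $E_l$ with weights $(1+k^2)^s$ and add
the finitely many modes with $l\leq1$. It follows that, for every $s$, the
Sobolev norm
\[
\|\delta\mu\|_{H^s}+\|\delta\dot\mu\|_{H^{s-1}}
+\|\psi\|_{H^{s+1}}+\|\dot\psi\|_{H^s}
\]
never exceeds a fixed multiple of its initial value.

The criterion applies beyond $f(R,T)$ gravity. The perturbation matrix in
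Eqs.(39)--(42) of B\"ohmer et al. (2015), for an interaction
$\mathcal I(\rho,\phi)$ and a potential $V(\phi)$, has the dispersion
relation (\ref{disp}) with
\[
c=\omega+\frac{h\,\mathcal I_{\rho\rho}}{1+\mathcal I_\rho},\qquad
m=\mathcal I_{\phi\phi}+V_{\phi\phi},\qquad
\gamma=\frac{h\,\mathcal I_{\rho\phi}^2}{1+\mathcal I_\rho}.
\]
Thus $\mathcal S$ is also the stability region for every such interaction.
In their Model II, $\mathcal I\propto\rho\phi$, so $c=\omega$, while the
potential and the coupling constant set $m$ and $\gamma>0$ freely. The
stable region that they observed therefore exists exactly for $\omega>1/3$.

\subsection*{Case I: Minimal Coupling}

First let $f=R+f_2(T)$, which includes all three models of Sharif and
Waseem (2020). Then $\psi=0$, the equation $\delta U=0$ only determines
$\delta R$, and Eqs.(\ref{l2}) and (\ref{l3}) give $\delta\mu=B\delta\rho$
and $\delta\Pi=A\delta\rho$. If $B=0$, Eq.(\ref{sc}) leaves the $l=1$ part
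of $\delta\rho$ an arbitrary function of time, so the EU is not stable. If
$B\neq0$, it gives, for either sign of $\mathcal K$,
\begin{equation}\label{min}
\varpi^2=c\,(k^2-3\mathcal K)-\mathcal K,\qquad c=A/B .
\end{equation}
For the standard equations with $p=\omega\rho$, this constant is
\[
c=\frac{2\omega+(3\omega-1)f_T}{2+(3-\omega)f_T+2(1+\omega)Tf_{TT}} .
\]
On the sphere, Eq.(\ref{min}) implies $5\varpi_{l=0}^2+3\varpi_{l=2}^2=-8$,
whatever the value of $c$. One of these two modes therefore grows at least
as fast as $e^{t}$.

Equation (\ref{min}) reduces to the GR result of Barrow et al. (2003) when
$f_2$ is constant. It disagrees with the frequencies of Sharif and Waseem
(2020), which do not have this limit. With the coupling switched off, their
Eq.(26) predicts growth at every $l$ for a closed radiation universe, whose
modes $l\geq2$ oscillate in GR.

Next let $f_{RT}=0$ and $J=Bf_{RR}\neq0$. Equation (\ref{par}) gives
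$3\gamma=(3c-1)^2$. On $\mathcal S$, however,
\begin{equation}\label{gap}
3\gamma>(1+3c)m>(3c+1)^2>(3c-1)^2 .
\end{equation}
We obtain the following extension of the result of Seahra and B\"ohmer
(2009), valid in all three formulations.

\medskip\noindent
\emph{No closed EU is stable in a model $R+f_2(T)$, and no non-degenerate
closed EU with $f_{RT}=0$ is stable.}
\medskip

As a check on Eq.(\ref{par}), take $f\propto R^{3(1+\omega)/2}$ and
$p=\omega\rho$. Then $c=\omega$, $m=(1-3\omega)^2/(1+3\omega)$ and
$D_2=32(9\omega^2+3\omega-1)/[3(1+3\omega)]$. This changes sign at
$\omega=(\sqrt5-1)/6$, the threshold of Goswami et al. (2008).

\subsection*{Case II: Non-minimal Coupling}

We now show that $\mathcal S$ is reached when $f_{RT}\neq0$. Fix an EoS, a
density $\rho_0$ with $h>0$, and a target $(c,m,\gamma)\in\mathcal S$. We
take $f$ to be a quadratic polynomial, specified by its derivatives at
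$(6,T_0)$. Once $f_T$ is chosen with $W_0>0$, Eq.(\ref{bg}) fixes
$F=W_0/2>0$ and the value of $f$. The three second derivatives remain free.

\begin{itemize}
\item \emph{Standard or Schutz equations, $\sigma\neq0$.} Here
$A=\omega+\sigma f_T/2$. Choose $f_T$ so that $W_0>0$ and $\sigma AX>0$. A
large positive $f_T$ does this for the standard equations, and $f_T=0$ does
it for the Schutz equations. By (\ref{gap}), the equation
\[
(3c-1-AXy)(3c-1-\sigma Fy)=3\gamma
\]
has a real root $y$, since its left side is too small at $y=0$ and tends to
$+\infty$. Put $x=c/A$ and $\alpha=3c-1-AXy$, and define $b$ by
$3m=3\alpha-6+F(b-3\sigma y)$. The number $d=xb-\sigma Xy^2$ vanishes for
only one value of $m$. Otherwise, set $(f_{RR},f_{RT},B)=(x,y,b)/d$, where
$B$ is adjusted through $f_{TT}$. Then $J=1/d$, and Eq.(\ref{par}) returns
the target.

\item \emph{Brown equations, $\sigma\neq0$.} Choose $f_T=0$, so that
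$F=h/2$, $B=1$ and $J=f_{RR}$. With $y=f_{RT}/f_{RR}$, we have
$\alpha=3\zeta=3c-1-\sigma Fy$. Choose $y$ so that $\alpha^2=3\gamma$. The
relation $3m=3\alpha-6+F(1/f_{RR}-3\sigma y)$ fixes $f_{RR}$, except for one
value of $m$. Finally, adjust $A=\omega-\sigma^2hf_{TT}/2$ to obtain $c$.

\item \emph{Standard equations, $\sigma=0$.} Here $c=1/(3+4f_T)$, which
fixes $f_T>-3/4$ and so ensures $W_0>0$. Also $3\zeta=3c-1\neq0$ and
$\alpha=3c-1-chf_{RT}/f_{RR}$. The ratio $f_{RT}/f_{RR}$ is chosen to give
$\gamma$. Then $3m=3\alpha-6+F/f_{RR}$ fixes $f_{RR}$, except for one value
of $m$.
\end{itemize}

These solutions survive small changes of $f$. By Eqs.(\ref{bg}) and
(\ref{defs}), closed static solutions of any radius are the zeros with
$R>0$ of the map $(R,\rho)\mapsto(\mu+3\Pi,U)$. Its Jacobian in the
variables $(\mu,\psi)$ is $(1+3c)m-3\gamma=-D_0\neq0$. By the implicit
function theorem, the solution varies continuously with the coefficients of
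$f$, and the strict inequalities defining $\mathcal S$ persist. We have
thus shown the following.

\medskip\noindent
\emph{In each formulation, for any barotropic fluid with $h>0$ and
$\omega\neq1/3$ at $\rho_0$, a non-empty open set of quadratic polynomials
$f(R,T)$ has a stable closed EU with $F_0>0$ and $W_0>0$. Every $c>1/3$
occurs. For the standard equations, this also holds when $\omega=1/3$.}
\medskip

The bound $c>1/3$ is therefore sharp within $f(R,T)$ gravity, and it leaves
the subluminal range $1/3<c<1$ available. These models contain no phantom
component: in Eq.(\ref{ef}), the scalar has the canonical sign and
$\mu_0+\Pi_0=2>0$.

For an explicit example, take $p=\rho$, for which the standard and Schutz
equations agree, and let
\begin{align}
f(R,T)={}&R-4+\tfrac{2}{45}(R-6)^2+\tfrac13(R-6)(T-2)\nonumber\\
&+\tfrac{11}{16}(T-2)^2+\epsilon(R-6)^4 .\label{ex}
\end{align}
The constant $\epsilon$ does not affect the linear analysis. Equation
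(\ref{bg}) holds with $\rho_0=1$, $T_0=2$ and $F_0=1$. We find $A=1$,
$B=13/2$, $J=2/15$ and
\[
c=\tfrac23,\qquad \alpha=3\zeta=-4,\qquad m=\tfrac{21}{4},\qquad
\gamma=\tfrac{16}{3}.
\]
Here $m>3$, and (\ref{crit}) reads
$\frac{21}{4}<\frac{16}{3}<\min\{\frac{363}{64},\frac{371}{60}\}$, which is
true. This EU is stable, and its homogeneous frequencies are
\begin{equation}\label{fr}
\varpi_{1,2}^2=\frac{9\pm\sqrt{65}}{8}.
\end{equation}

\subsection*{Case III: Nonlinear Homogeneous Perturbations}

The scale factor has negative kinetic energy, so an energy argument cannot
extend the above result to finite amplitudes. We use instead the following
theorem (Arnold 1961; Meyer and Schmidt 1986). Suppose that a real analytic
Hamiltonian with two degrees of freedom has, near an equilibrium, the normal
form
\begin{equation}\label{nf}
\varpi_1I_1-\varpi_2I_2+N(I_1,I_2)+O_5 .
\end{equation}
Here $I_j=(x_j^2+y_j^2)/2$ in canonical coordinates, $\varpi_j>0$, $N$ is a
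quadratic form, and $O_5$ denotes terms of degree at least five in the
coordinates. If $N(\varpi_2,\varpi_1)\neq0$, the equilibrium is Lyapunov
stable.

Consider the model (\ref{ex}), for which $W=2\rho(1+f_T)$. Treating
$\epsilon$ as a further variable, Eq.(\ref{WP}) gives
\[
dP=\frac{W}{2\rho}\,d\rho-\frac R2\,dF+\frac12(R-6)^4d\epsilon .
\]
With $\nu=(1+f_T)\sqrt\rho\,e^{-3\psi/2}$, Eq.(\ref{defs}) then leads to
the exact identity
\begin{equation}\label{law}
d\mu=(\mu+\Pi)\frac{d\nu}{\nu}+\frac32U\,d\psi
-\frac12e^{-2\psi}(R-6)^4d\epsilon .
\end{equation}
Since $J\neq0$ and $\mu_0+\Pi_0\neq0$, we may use $z=\nu^{-2/3}$ and $\psi$
as analytic local variables in place of $(R,\rho)$. By Eq.(\ref{law}), the
function $\mathcal V(z,\psi)=z\mu$ satisfies
\[
\mathcal V_z=-\tfrac12(\mu+3\Pi),\qquad \mathcal V_\psi=\tfrac32zU .
\]

For a closed homogeneous and isotropic metric $\hat g$ with scale factor
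$\hat a$, Eqs.(\ref{ef}) and (\ref{kg}) become
\begin{gather}
\frac{3(\dot{\hat a}^2+1)}{\hat a^2}=\mu+\frac34\dot\psi^2,\label{f1}\\
\frac{\ddot{\hat a}}{\hat a}=-\frac{\mu+3\Pi}{6}-\frac{\dot\psi^2}{2},
\qquad \ddot\psi+3\frac{\dot{\hat a}}{\hat a}\dot\psi+U=0 .\label{f2}
\end{gather}
They imply $\dot\mu+3(\mu+\Pi)\dot{\hat a}/\hat a=\frac32U\dot\psi$.
Comparison with Eq.(\ref{law}) shows that $\nu\hat a^3$ is conserved, i.e.,
$z=\kappa\hat a^2$ for a constant $\kappa>0$. In terms of the time
$d\eta=\sqrt z\,dt$, Eq.(\ref{f2}) reads
\[
z_{\eta\eta}=\tfrac23\mathcal V_z-z\psi_\eta^2,\qquad
(z^2\psi_\eta)_\eta=-\tfrac23\mathcal V_\psi .
\]
These are Hamilton's equations for
\begin{equation}\label{ham}
\mathcal H=\frac13\Big(\frac{p_\psi^2}{z^2}-p_z^2\Big)+\mathcal V(z,\psi),
\end{equation}
and Eq.(\ref{f1}) states that $\mathcal H=3\kappa$. The Friedmann constraint
thus only fixes the ratio $z/\hat a^2$, and all nearby solutions are orbits
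of a single Hamiltonian. The EU is its equilibrium $z=1$, $\psi=0$.

The linearized flow has the two distinct frequencies (\ref{fr}). Its normal
modes are therefore orthogonal with respect to the kinetic form, which is
indefinite. Hence the quadratic part of $\mathcal H$ is
$\varpi_1I_1-\varpi_2I_2$, after labelling the modes suitably. The ratio
$\varpi_1^2/\varpi_2^2$ is irrational, so there are no resonances, and the
Birkhoff normal form (\ref{nf}) of $\mathcal H-3$ exists.

It remains to find how $N$ depends on $\epsilon$. To first order,
$\delta\mu=-3(z-1)$, and Eq.(\ref{inv}) gives $R-6=\ell+O_2$, where
\[
\ell=15(z-1)+\tfrac{135}{4}\psi
\]
is independent of $\epsilon$. By the last term of Eq.(\ref{law}),
$\mathcal H=\mathcal H|_{\epsilon=0}-\frac12\epsilon\ell^4+O_5$. The
quadratic and cubic terms do not depend on $\epsilon$, so $N$ changes only
by the angular average of $-\frac12\epsilon\ell^4$. In action-angle
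variables, $\ell=r_1\sqrt{I_1}\cos\chi_1+r_2\sqrt{I_2}\cos\chi_2$ with real
constants $(r_1,r_2)\neq(0,0)$. It follows that
\[
N=N|_{\epsilon=0}-\frac{3\epsilon}{16}
\big(r_1^4I_1^2+4r_1^2r_2^2I_1I_2+r_2^4I_2^2\big).
\]
The bracket is positive at $(I_1,I_2)=(\varpi_2,\varpi_1)$. Thus
$N(\varpi_2,\varpi_1)$ vanishes for exactly one $\epsilon$, and Arnold's
theorem applies to all others.

Since $\mathcal H$ is even in the momenta, stability holds in both time
directions. The physical scale factor is
$a=e^{-\psi/2}\sqrt{3z/\mathcal H}$. Physical proper time has the
differential $e^{-\psi/2}z^{-1/2}d\eta$, so it also covers the whole real
line. We conclude as follows.

\medskip\noindent
\emph{For every real $\epsilon$, with at most one exception, the EU of the
model (\ref{ex}) is nonlinearly stable among closed homogeneous and
isotropic solutions. Every such solution that starts sufficiently close to
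it exists, and stays in any prescribed neighborhood of it, for all past and
future proper time.}

\subsection*{Case IV: Open Universe}

For $\mathcal K=-1$, the spectrum is $q\geq4$. Suppose that $J\neq0$ and
$(\alpha,\zeta)\neq(0,0)$, so that $M$ is never a multiple of the identity.
By Eq.(\ref{sys}), the EU is stable exactly when, for all $q\geq4$,
\begin{gather*}
(1+c)q+m-2>0,\\
0<4\big[(cq+1)(q-3+m)-\gamma q\big]<\big[(1+c)q+m-2\big]^2 .
\end{gather*}
If $\alpha=\zeta=0$, the modes decouple and the conditions are $c\geq0$ and
$m>-1$. For the models $R+f_2(T)$ with $B\neq0$, Eq.(\ref{min}) shows that
stability is equivalent to $c\geq0$.

In every open model, however, Eq.(\ref{bg}) requires $W_0=-2F_0$. Either
the effective gravitational coupling or the effective enthalpy is negative,
and the fluid in Eq.(\ref{ef}) violates the null energy condition. In
particular, the open solutions considered by Sharif and Waseem (2020) exist
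only when $(1+f_T)(\rho+p)<0$.

\section{Concluding Remarks}

We have studied the EU in $f(R,T)$ gravity without choosing the function
$f$, the barotropic EoS or the wave number in advance. For non-degenerate
closed solutions, the modes $l=0$ and $l=2$ decide the stability of all the
others. The resulting criterion consists of $m>1+3c$ and the inequalities
(\ref{crit}). It implies the sharp bound $c>1/3$ on the squared effective
sound speed. This may be compared with the value $1/5$ in GR, which protects
only the inhomogeneous modes.

The closed models $R+f_2(T)$ examined by Shabani and Ziaie (2017) and by
Sharif and Waseem (2020) can be stable against selected modes, but never
against all of them. A mixed derivative $f_{RT}\neq0$ removes this
obstruction, as well as the one found in $f(R)$ gravity, on an open set of
quadratic Lagrangians. To our knowledge, these are the first closed static
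solutions of $f(R,T)$ gravity shown to be stable against all linear
perturbations. The family (\ref{ex}) also has an open set of non-singular
homogeneous and isotropic solutions that are eternal in both time
directions.

Some questions remain open. Backgrounds with $J=0$ have been treated only
for the models $R+f_2(T)$. The nonlinear result does not cover anisotropic
or inhomogeneous perturbations, and quantum decay has not been considered.
Finally, Lyapunov stability prevents a spontaneous homogeneous exit from the
static phase. An emergent scenario based on these models therefore needs a
further ingredient, such as a slowly evolving field that carries
$(c,m,\gamma)$ out of $\mathcal S$ through the boundary $D_0=0$, where a
homogeneous mode alone becomes unstable.

\section*{References}

\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Arnold, V.I.: Soviet Math. Dokl. \textbf{2}, 247 (1961)

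Barrow, J.D., Ellis, G.F.R., Maartens, R., Tsagas, C.G.: Class. Quantum
Grav. \textbf{20}, L155 (2003)

Barrow, J.D., Tsagas, C.G.: arXiv:0904.1340 (2009)

Batic, D., B\"ohmer, C.G., Dutykh, D.: arXiv:2605.14479 (2026)

B\"ohmer, C.G., Lobo, F.S.N., Tamanini, N.: arXiv:1305.0025 (2013)

B\"ohmer, C.G., Tamanini, N., Wright, M.: arXiv:1510.01477 (2015)

Eddington, A.S.: Mon. Not. R. Astron. Soc. \textbf{90}, 668 (1930)

Ellis, G.F.R., Maartens, R.: Class. Quantum Grav. \textbf{21}, 223 (2004)

Fisher, S.B., Carlson, E.D.: Phys. Rev. D \textbf{100}, 064059 (2019)

Goswami, R., Goheer, N., Dunsby, P.K.S.: Phys. Rev. D \textbf{78}, 044011
(2008)

Graham, P.W., Horn, B., Rajendran, S., Torroba, G.: arXiv:1405.0282 (2014)

Harko, T., Lobo, F.S.N., Nojiri, S., Odintsov, S.D.: Phys. Rev. D
\textbf{84}, 024020 (2011)

Harrison, E.R.: Rev. Mod. Phys. \textbf{39}, 862 (1967)

Huang, Q., et al.: arXiv:1801.04358 (2018); arXiv:2210.16166 (2022);
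arXiv:2301.00613 (2023)

Kodama, H., Sasaki, M.: Prog. Theor. Phys. Suppl. \textbf{78}, 1 (1984)

Meyer, K.R., Schmidt, D.S.: J. Differ. Equ. \textbf{62}, 222 (1986)

Noh, H., Hwang, J., Barrow, J.D.: arXiv:2003.14108 (2020)

Seahra, S.S., B\"ohmer, C.G.: arXiv:0901.0892 (2009)

Shabani, H., Ziaie, A.H.: Eur. Phys. J. C \textbf{77}, 31 (2017),
arXiv:1606.07959

Sharif, M., Waseem, A.: arXiv:2002.03845 (2020)

\endgroup

\end{document}
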